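\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\def\cL{{\mathcal L}}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{cor}[dfn]{Corollary}

\begin{document}

\title{The lion number of a long grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lion number of a graph is the least number of searchers that can catch an invisible evader who moves at the same time and at the same speed as they do. For a grid of width $n$, the known bounds are roughly $n/2$ and $n$. We prove that the lion number is exactly $n$ once the length is at least $40n$. The same holds for the product of any connected $n$-vertex graph with a path of that length. The method also shows that a large $n \times n$ grid needs more than $0.5001n$ lions, so the isoperimetric bound $n/2$ is not asymptotically sharp. Triangular grids behave differently: a strip of width $n$ and any length is cleared by $11n/12+O(1)$ lions, even if every lion must move at every step. This disproves a conjecture of Adams, Gibson, and Pfaffinger.
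\end{abstract}

\maketitle

\tableofcontents

\newpage

\section{Introduction} \label{sec:introduction}

Suppose that $k$ lions walk on a finite graph $G$ whose unoccupied vertices are initially contaminated. A lion clears each vertex that it visits, while the contamination spreads one edge per step wherever it is not blocked (Definition~\ref{dfn:contamination}). We study the \emph{lion number} $\cL(G)$, the least $k$ for which the lions can clear all of $G$. With fewer lions, an evader who knows their routes in advance can always avoid sharing a vertex or an edge with them.

The basic example is the grid $P_n \square P_m$ with $m \geq n$, where $P_m$ is the path on $m$ vertices. A line of $n$ lions sweeps it from one end to the other. The known lower bound is $\lfloor n/2 \rfloor + 1$ \cite{BGGK} \cite{BKNS}. It comes from an isoperimetric inequality, and it loses a factor of $2$ because a lion can protect two vertices in one step: the one it leaves and the one it enters.

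We close this gap for all long grids, and more generally for long products with an arbitrary connected cross-section. The next theorem is established in \textsection\ref{sec:longproducts}, in the stronger form Theorem~\ref{thm:bounded}.

\begin{thm} \label{thm:long}
Let $H$ be a connected graph with $n$ vertices, and let $m \geq 40n$. Then
$$\cL(H \square P_m) = n.$$
\end{thm}

The proof follows $n$ evaders who run side by side along the path factor. Each lion can catch at most one of them, however long they run (Lemma~\ref{lem:wave}). Read backwards in time, this says that a large cleared block was preceded by two blocks of nearly the same size. That is impossible at the first moment when the cleared set becomes large.

\begin{rmk} \label{rmk:examples}
Some hypothesis on $m$ is needed. If $m<n$, then $m$ lions sweep $P_n \square P_m$ in the other direction, so the threshold $40n$ is optimal up to the constant. Also, $8$ lions clear the $3 \times 3 \times 3$ grid \cite{BGGK}, whereas the $3 \times 3 \times 360$ grid needs $9$ by Theorem~\ref{thm:long}.
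\end{rmk}

{\bf Square and Triangular Grids:} The problem of finding the lion number of a grid was raised by Dumitrescu, Suzuki, and \.{Z}yli\'{n}ski \cite{DSZ} in the $n \times n$ case; see \textsection\ref{subsec:priorwork}. We do not determine the lion number in that case. We do obtain what is, to our knowledge, the first improvement on the constant $1/2$. The proof is in \textsection\ref{subsec:square}.

\begin{thm} \label{thm:square}
For $n \geq 2000$, we have $\cL(P_n \square P_n) > 0.5001\,n$.
\end{thm}

Let $R_{n,l}$ be the parallelogram in the triangular lattice with $n$ horizontal lines of $l$ vertices each. Lions are \emph{caffeinated} if each of them must move at every step. Adams, Gibson, and Pfaffinger \cite{AGP} clear $R_{n,l}$ with $n$ ordinary lions or $\lfloor 3n/2 \rfloor$ caffeinated lions, and they conjecture that $n$ caffeinated lions are not enough. In \textsection\ref{subsec:triangular} we disprove this for all large $n$.

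\begin{thm} \label{thm:triangular}
There is an absolute constant $K$ such that, for all $n,l \geq 2$, the graph $R_{n,l}$ can be cleared by $\lfloor 11n/12 \rfloor + K$ caffeinated lions from any starting position. In particular, $\cL(R_{n,l}) \leq 11n/12+K$.
\end{thm}

Since $R_{n,l}$ is obtained from $P_n \square P_l$ by adding diagonals, these extra edges lower the lion number of a wide, long grid by a constant proportion.

\begin{rmk} \label{rmk:questions}
The following questions are left open here.
\begin{enumerate}
\item How small can the constant $40$ in Theorem~\ref{thm:long} be made? Does $\cL(P_n \square P_n)/n$ tend to $1$?
\item What is the best constant in Theorem~\ref{thm:triangular}, and is it the same for ordinary and caffeinated lions?
\item Does the product of a connected $n$-vertex graph with a long cycle need $2n$ lions?
\end{enumerate}
\end{rmk}

\section{Contamination on products with a path} \label{sec:contamination}

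\begin{dfn} \label{dfn:contamination}
A {\bf lion} on a finite graph $G$ occupies a vertex at each time $t = 0,1,2,\ldots$, and in each step it stays put or traverses an edge. Several lions may share a vertex. At time $0$, the {\bf contaminated} vertices are the unoccupied ones. A vertex $v$ is contaminated at time $t+1$ if it is unoccupied at time $t+1$ and one of the following holds:
\begin{itemize}
\item $v$ is contaminated at time $t$,
\item some neighbor $u$ of $v$ is contaminated at time $t$, and no lion moves from $v$ to $u$ in this step.
\end{itemize}
All other vertices are {\bf clear}, and $C(t)$ is the set of clear vertices at time $t$. The lions {\bf clear $G$} if $C(t) = V(G)$ for some $t$.
\end{dfn}

We extend every motion to negative times by keeping the lions at their initial vertices and setting $C(t) = C(0)$ for $t<0$. The rule in Definition~\ref{dfn:contamination} then holds for all $t \in \mathbb{Z}$.

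The {\bf boundary} $\partial C$ of a set $C \subset V(G)$ consists of the vertices of $C$ that have a neighbor outside $C$.

\subsection{Boundary estimates} \label{subsec:boundary}

The first lemma is the counting argument behind the known lower bound; compare \cite[Lem.~1,~2]{BGGK} and \cite{BKNS}.

\begin{lem} \label{lem:growth}
With $k$ lions, $|C(t+1) \setminus C(t)| \leq k$ and
$$|C(t+1)| - |C(t)| \leq 2k - |\partial C(t)|.$$
\end{lem}
\begin{proof}
A newly cleared vertex is occupied by a lion, which gives the first claim. A vertex of $C(t+1)$ that is not in $C(t) \setminus \partial C(t)$ is occupied by a lion at time $t$ or at time $t+1$. There are at most $2k$ such vertices.
\end{proof}

For the rest of this section, $H$ is a connected graph with $n$ vertices and $G = H \square P_m$. The vertices of $G$ are the pairs $(x,y)$ with $x \in V(H)$ and $1 \leq y \leq m$. Two of them are adjacent if they agree in one coordinate and are adjacent in the other. The {\bf rows} are the sets $V(H) \times \{y\}$, which we identify with their indices $y$, and the {\bf columns} are the sets $\{x\} \times \{1,\ldots,m\}$.

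\begin{dfn} \label{dfn:rows}
At a given time, a row or column is {\bf clean} if all its vertices are clear, {\bf dirty} if all its vertices are contaminated, and {\bf mixed} otherwise. Suppose that every row strictly between a clean row and a dirty row is mixed. Then that clean row, together with the mixed rows in between (possibly none), is an {\bf interface}.
\end{dfn}

\begin{lem} \label{lem:interface}
Let $C$ be the set of clear vertices at some time.
\begin{enumerate}
\item Every mixed row contains a vertex of $\partial C$.
\item Every interface contains at least $n$ vertices of $\partial C$.
\item Suppose that $|\partial C| < 2n$, that at least two rows are clean, and that some row is dirty. Then the clean rows all lie below the dirty rows, or they all lie above them. At most $|\partial C| - n$ mixed rows lie outside the unique interface.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (1) holds because $H$ is connected. For (2), follow a column from the clean row towards the dirty row. The vertex just before the first contaminated vertex lies in $\partial C$ and in the interface.

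In (3), statement (2) rules out two disjoint interfaces. List the clean and dirty rows in order, omitting the mixed ones. Every maximal run of clean rows in this list gives an interface, and different runs give disjoint interfaces. So there is just one run. It has at least two rows, so dirty rows on both sides of it would again give two disjoint interfaces. The last assertion follows from (1) and (2).
\end{proof}

\subsection{Waves} \label{subsec:waves}

Lemma~\ref{lem:growth} concerns a single step. The next lemma compares times that are arbitrarily far apart, and it has no factor of $2$.

\begin{lem} \label{lem:wave}
Suppose there are $k<n$ lions. If row $y$ is dirty at time $t$, then row $y'$ is not clean at time $t + |y-y'|$, for every $1 \leq y' \leq m$.
\end{lem}
\begin{proof}
By symmetry, assume $y' = y-s$ with $s \geq 0$. For $x \in V(H)$, consider an evader who is at $(x,y-j)$ at time $t+j$, for $0 \leq j \leq s$. A lion \emph{catches} this evader if the two are at the same vertex at the same time, or traverse the same edge in opposite directions in the same step. Each evader starts on a contaminated vertex. By Definition~\ref{dfn:contamination}, an evader who is never caught stays on contaminated vertices. So it suffices to show that each lion catches at most one of the $n$ evaders.

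Let $(x(\tau),y(\tau))$ be the position of a lion at time $\tau$, and set
$$\varphi(\tau) := y(\tau) + \tau, \qquad c := y+t.$$
The function $\varphi$ is nondecreasing. It is constant in a step exactly when the lion moves one row down its column. A catch at a vertex occurs at a time when $\varphi = c$, and a catch on an edge occurs in a step where $\varphi$ jumps from $c-1$ to $c+1$.

If $\varphi$ takes the value $c$, there is no such jump. The times with $\varphi = c$ are then consecutive, and the lion is in the same column at all of them. If $\varphi$ omits the value $c$, there is at most one such jump, and it takes place in a single column. In both cases the lion catches at most one evader.
\end{proof}

\section{The lion number of a long product} \label{sec:longproducts}

Let $H$ be a connected graph with $n \geq 2$ vertices, let $m \geq 40n$, and fix a motion of $k<n$ lions on $H \square P_m$. We show that the cleared set never has more than $13n^2$ vertices (Theorem~\ref{thm:bounded}).

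Suppose otherwise, and let $T$ be the first time with $|C(T)| > 13n^2$. We argue backwards from $T$. For $s \geq 0$, we refer to the time $T-1-s$ as {\bf age} $s$, and we set
$$b_s := |\partial C(T-1-s)|.$$
At every age at most $13n^2$ vertices are clear, so
\begin{equation} \label{eq:fewclean}
\text{at every age, at most } 13n \text{ rows are clean.}
\end{equation}
Since $|C(T)| > |C(T-j)|$, summing Lemma~\ref{lem:growth} over the last $j$ steps gives
\begin{equation} \label{eq:average}
b_0 + \cdots + b_{j-1} < 2nj \quad \text{for all } j \geq 1.
\end{equation}
Finally, Lemma~\ref{lem:wave} takes the following form for $j \geq 0$.
\begin{equation} \label{eq:backward}
\begin{gathered}
\text{If row } y \text{ is clean at age } s, \text{ then each of the rows } y \pm j\\
\text{that exists is clean or mixed at age } s+j.
\end{gathered}
\end{equation}

In \textsection\ref{subsec:block} we find a dense block of clean rows at age $0$, together with two earlier times at which the boundary is small. In \textsection\ref{subsec:splitting} we use \eqref{eq:backward} to split the block in two, contradicting \eqref{eq:fewclean}.

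\subsection{A block of clean rows} \label{subsec:block}

\begin{prp} \label{prp:block}
After reversing $P_m$ if necessary, there is a set $\Phi \subset \{1,\ldots,12n\}$ of $11n$ rows that are clean at age $0$.
\end{prp}
\begin{proof}
By Lemma~\ref{lem:growth}, more than $13n^2 - n$ vertices are clear at age $0$, so at least $13n$ rows are clean or mixed. By \eqref{eq:average} we have $b_0 < 2n$, so fewer than $2n$ rows are mixed. Hence more than $11n$ rows are clean. By \eqref{eq:fewclean} and $m > 15n$, some row is dirty.

Thus Lemma~\ref{lem:interface}(3) applies, and we may assume that the clean rows lie below the dirty rows. Every row below the highest clean row is clean or mixed, and lies outside the interface. At most $b_0 - n < n$ of these rows are mixed. So the lowest $11n$ clean rows lie in $\{1,\ldots,12n\}$.
\end{proof}

\begin{prp} \label{prp:ages}
There are ages $s_1$ and $s_2$ with
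$$s_2 < 27n, \qquad s_2/2 \leq s_1 \leq s_2 - 6n, \qquad b_{s_1} < 5n, \qquad b_{s_2} < 4n.$$
\end{prp}
\begin{proof}
We first claim that $b_s \geq n$ for $0 \leq s < 27n$. The $11n$ rows of $\Phi + s$ exist because $m \geq 39n$, and by \eqref{eq:backward} none of them is dirty at age $s$. If no row is clean at age $s$, then all of them are mixed. If no row is dirty, then at least $m - 13n$ rows are mixed by \eqref{eq:fewclean}. In the remaining case there is an interface. Lemma~\ref{lem:interface} gives the claim in each case.

Now let $0 \leq i < j \leq 27n$. The numbers $b_s - n$ for $0 \leq s<j$ are nonnegative, and by \eqref{eq:average} their sum is less than $nj$. Hence
\begin{equation} \label{eq:pigeonhole}
b_s < n + \frac{nj}{j-i} \quad \text{for some } s \text{ with } i \leq s < j.
\end{equation}
Taking $i = 18n$ and $j = 27n$ yields an age $s_2$ with $18n \leq s_2 < 27n$ and $b_{s_2} < 4n$.

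Next take $i = \lceil s_2/2 \rceil$ and $j = s_2 - 6n + 1$. Since $s_2 \geq 18n$, we have $4i \leq 2s_2 + 2 \leq 3j$, and so $j/(j-i) \leq 4$. Then \eqref{eq:pigeonhole} yields the required age $s_1$.
\end{proof}

\subsection{Splitting the block} \label{subsec:splitting}

\begin{prp} \label{prp:splitting}
More than $13n$ rows are clean at age $s_2$.
\end{prp}
\begin{proof}
By \eqref{eq:backward}, no row of $\Phi + s_1$ is dirty at age $s_1$. At most $b_{s_1} < 5n$ of them are mixed. So there is a subset $\Psi \subset \Phi$ with $|\Psi| > 6n$ such that the rows of $\Psi + s_1$ are clean at age $s_1$.

Apply \eqref{eq:backward} upwards to $\Phi$ at age $0$, and downwards to $\Psi + s_1$ at age $s_1$. This gives two sets of rows,
$$\Phi + s_2 \qquad \text{and} \qquad \Psi + 2s_1 - s_2,$$
none of which is dirty at age $s_2$. The first set lies in $\{s_2+1,\ldots,39n\}$. The second lies in $\{1,\ldots,s_2\}$, because $0 \leq 2s_1 - s_2 \leq s_2 - 12n$. So all these rows exist, the two sets are disjoint, and together they contain more than $17n$ rows. At most $b_{s_2} < 4n$ of them are mixed, and the others are clean.
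\end{proof}

Proposition~\ref{prp:splitting} contradicts \eqref{eq:fewclean}, so the time $T$ does not exist. We have proved the following.

\begin{thm} \label{thm:bounded}
Let $H$ be a connected graph with $n \geq 2$ vertices, and let $m \geq 40n$. For every motion of fewer than $n$ lions on $H \square P_m$, we have $|C(t)| \leq 13n^2$ at all times $t$. \hfill$\square$
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
The graph is cleared by $n$ lions that fill row $1$ and then move up together, one row per step. The lower bound is trivial for $n=1$. For $n \geq 2$ it follows from Theorem~\ref{thm:bounded}, since the graph has at least $40n^2$ vertices.
\end{proof}

\section{Application: Lions on square and triangular grids} \label{sec:grids}

Taking $H$ to be a path, a cycle, or a grid in Theorem~\ref{thm:long} gives the following exact values.

\begin{cor} \label{cor:grids}
For $m \geq 40n$, the $n \times m$ grid and the cylindrical grid of circumference $n$ and length $m$ have lion number $n$. For $m \geq 40\,n_1 \cdots n_d$, the $n_1 \times \cdots \times n_d \times m$ grid has lion number $n_1 \cdots n_d$. \hfill$\square$
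\end{cor}

After reviewing the history of the problem in \textsection\ref{subsec:priorwork}, we treat two families that Corollary~\ref{cor:grids} does not cover: the $n \times n$ grid in \textsection\ref{subsec:square} and triangular grids in \textsection\ref{subsec:triangular}.

\subsection{Prior work} \label{subsec:priorwork}

In \cite{DSZ}, Dumitrescu, Suzuki, and \.{Z}yli\'{n}ski ask how many lions with known routes can be avoided on the $n \times n$ grid. They give a lower bound of order $\sqrt{n}$.

The bound $\lfloor n/2 \rfloor + 1$ is due independently to Brass, Kim, Na, and Shin \cite{BKNS} and to Berger, Gilbers, Gr\"{u}ne, and Klein \cite{BGGK}. A set containing about half of the grid has at least $n$ boundary vertices, so by Lemma~\ref{lem:growth} it cannot grow when $2k \leq n$. Berger et al.\ also determine the lion number of the $d$-dimensional grid of side $n$ up to a constant factor. Our proofs of Theorems~\ref{thm:long} and~\ref{thm:square} start from the same counting argument and combine it with Lemma~\ref{lem:wave}.

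In \cite{AGP}, Adams, Gibson, and Pfaffinger bound the lion number of an arbitrary graph from below by means of its Cheeger constant, and they begin the study of triangular grids. They show that $\lfloor n/2 \rfloor$ lions cannot clear $R_{n,n}$, prove the two upper bounds quoted before Theorem~\ref{thm:triangular}, and state their conjecture on caffeinated lions in \cite[\textsection 1]{AGP}. Iamphongsai and Kittipassorn \cite{IK} prove an isoperimetric inequality for the triangulated triangle and apply it to the lion number.

Bertschinger, Reddy, and Mann \cite{BRM} compare several restricted kinds of clearing, such as those without recontamination. Kim, Woo, and Shin \cite{KWS} study the lion number of trees and of general graphs. Our lower bounds place no restriction on the motion of the lions or on recontamination.

\subsection{The square grid} \label{subsec:square}

Let $G = P_n \square P_n$ with $n \geq 2000$, and fix a motion of $k \leq 0.5001n$ lions. The results of \textsection\ref{sec:contamination} now apply to columns as well as to rows. At a given time, let $r$ be the number of mixed rows and $q$ the number of mixed columns.

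When about half of the grid is clear, the cleared set can grow only if it lies along one side of the grid (Proposition~\ref{prp:sides}). It cannot stay along the same side for long, and changing sides takes time (Proposition~\ref{prp:inefficient}). We begin with two more boundary estimates. The second is a variant of the isoperimetric inequality for the grid used in \cite{BGGK} \cite{BKNS}.

\begin{lem} \label{lem:rowsandcolumns}
With $r$ and $q$ taken at time $t$, we have
$$|C(t+1)| - |C(t)| \leq \tfrac{1}{2}(3k - r - q).$$
\end{lem}
\begin{proof}
In each mixed row and each mixed column, choose an edge joining a clear vertex to a contaminated one. At least $r+q-k$ of these edges are not traversed by a lion in this step. A vertex lies on at most two chosen edges, so the untraversed ones have at least $(r+q-k)/2$ clear endpoints. Let $Z$ be the set of these endpoints. Every vertex of $C(t+1)$ lies in $C(t) \setminus Z$ or is occupied at time $t+1$. Hence $|C(t+1)| \leq |C(t)| - |Z| + k$.
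\end{proof}

\begin{lem} \label{lem:counts}
Let $C$ be the set of clear vertices at some time, and let $c_y$ be the number of them in row $y$. Let $M$ and $\mu$ be the largest and smallest of the $c_y$, and let $d$ be the number of distinct values of $c_y$ among the mixed rows. Then
$$|\partial C| \geq r + M - \mu - d,$$
and the mixed rows contain at most $rM - d^2/2 + n/2$ clear vertices.
\end{lem}
\begin{proof}
Let $\beta_y$ be the number of vertices of $\partial C$ in row $y$. Then $|\partial C|$ is the number of integer pairs $(y,j)$ with $c_y - \beta_y < j \leq c_y$. Each mixed row $y$ has $\beta_y \geq 1$ and contributes the pair $(y,c_y)$.

For each integer $j$ with $\mu < j \leq M$, there are adjacent rows $y,y'$ with $c_{y'} < j \leq c_y$. Since $\beta_y \geq c_y - c_{y'}$, the pair $(y,j)$ is counted. At least $M - \mu - d$ of these integers $j$ are not values taken on mixed rows, and these give new pairs. This proves the first claim.

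The $d$ distinct values are at most $M, M-1, \ldots, M-d+1$, respectively. So the mixed rows contain at most $rM - d(d-1)/2$ clear vertices, and $d \leq n$.
\end{proof}

\begin{dfn} \label{dfn:efficient}
A time $t$ is {\bf balanced} if $0.499n^2 \leq |C(t)| \leq 0.501n^2$. A balanced time is {\bf efficient} if
$$|\partial C(t)| < 1.03n \quad \text{and} \quad r+q < 1.56n,$$
and it is {\bf inefficient} otherwise.
\end{dfn}

By Lemmas~\ref{lem:growth} and~\ref{lem:rowsandcolumns},
\begin{equation} \label{eq:loss}
|C(t+1)| - |C(t)| \leq -0.029n \quad \text{if } t \text{ is inefficient.}
\end{equation}

\begin{prp} \label{prp:sides}
At an efficient time, there are at least $0.079n$ clean rows and at least $0.079n$ dirty rows, or the same is true of the columns.
\end{prp}
\begin{proof}
Assume by symmetry that $r \leq q$. Then $r < 0.78n$, so some row is clean or dirty. We use the bound on $|\partial C|$ only through the inequality
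\begin{equation} \label{eq:distinct}
d > r + M - \mu - 1.03n
\end{equation}
given by Lemma~\ref{lem:counts}. The quantities $r,q,d,M-\mu$ and the balance condition are unchanged when $C$ is replaced by its complement. So clean and dirty rows play symmetric roles in this proof.

Suppose that some row is dirty and no row is clean. Then $\mu = 0$. Every column that contains a clear vertex is mixed, so $M \leq q$. Thus $\sigma := r+M < 1.56n$. Since $0.499n^2 \leq rM \leq \sigma^2/4$, we also have $\sigma > 1.03n$. By Lemma~\ref{lem:counts} and \eqref{eq:distinct},
$$|C| \leq \frac{\sigma^2}{4} - \frac{(\sigma - 1.03n)^2}{2} + \frac{n}{2}.$$
The right side increases with $\sigma$ for $\sigma \leq 2.06n$. It is therefore at most $0.46795n^2 + n/2 < 0.499n^2$, a contradiction.

Hence there are both clean and dirty rows. It follows that $q = n$, $r < 0.56n$, $M = n$, and $\mu = 0$. By Lemma~\ref{lem:counts} and \eqref{eq:distinct}, the number of clear vertices in mixed rows is at most
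$$rn - \tfrac{1}{2}\max\{0,\, r - 0.03n\}^2 + \tfrac{n}{2} \leq 0.41955n^2 + \tfrac{n}{2},$$
since the left side increases with $r$ for $r \leq n$. So the number of clean rows is at least $0.07945n - 1/2 \geq 0.079n$. The same bound holds for dirty rows by symmetry.
\end{proof}

In particular, there is an interface of rows or of columns at an efficient time. So $|\partial C(t)| \geq n$, and Lemma~\ref{lem:growth} gives
\begin{equation} \label{eq:gain}
|C(t+1)| - |C(t)| \leq 0.0002n \quad \text{if } t \text{ is efficient.}
\end{equation}

By Lemma~\ref{lem:interface}(3), every efficient time has a {\bf side}. The side is \emph{bottom} if there are clean and dirty rows and the clean ones lie below the dirty ones. The sides \emph{top}, \emph{left}, and \emph{right} are defined in the same way. If the side is bottom, then the same lemma and Proposition~\ref{prp:sides} show that, for every positive integer $a \leq 0.079n$,
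\begin{equation} \label{eq:bands}
\begin{gathered}
\text{fewer than } 0.03n \text{ of the lowest } a \text{ rows fail to be clean, and}\\
\text{fewer than } 0.03n \text{ of the highest } a \text{ rows fail to be dirty.}
\end{gathered}
\end{equation}

\begin{lem} \label{lem:twotimes}
Let $t<t'$ be efficient times.
\begin{enumerate}
\item If they have the same side, then $t'-t \notin [0.921n,\, 0.94n]$.
\item If they have different sides, then $t'-t \geq 0.0119n$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume that the side of $t$ is bottom.

For (1), suppose that $t'-t = n-a$ with $0.06n \leq a \leq 0.079n$. By Lemma~\ref{lem:wave}, for each $1 \leq y \leq a$, either row $y+n-a$ is not dirty at time $t$ or row $y$ is not clean at time $t'$. Then \eqref{eq:bands} gives $a < 0.06n$, a contradiction.

For (2), we claim that $|C(t') \setminus C(t)| \geq 0.006n^2$. If the side of $t'$ is left or right, then the rows that are dirty at time $t$ meet the columns that are clean at time $t'$ in at least $(0.079n)^2$ vertices. If the side of $t'$ is top, apply \eqref{eq:bands} and its mirror image with $a = \lfloor 0.079n \rfloor$. More than $0.019n - 1$ rows are then dirty at time $t$ and clean at time $t'$. This proves the claim. At most $k$ vertices are newly cleared in each step, so $t'-t \geq 0.006n^2/(0.5001n) \geq 0.0119n$.
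\end{proof}

\begin{prp} \label{prp:inefficient}
Among any $n$ consecutive times that are all balanced, at least $0.011n$ are inefficient.
\end{prp}
\begin{proof}
Suppose not. Successive efficient times in this interval differ by less than $0.011n+1 < 0.0119n$. By Lemma~\ref{lem:twotimes}(2), they all have the same side. Let $t$ be the first of them, which is preceded by fewer than $0.011n$ times of the interval. The times $t'$ with $0.921n \leq t'-t \leq 0.94n$ belong to the interval, and they are inefficient by Lemma~\ref{lem:twotimes}(1). There are at least $0.019n - 1 > 0.011n$ of them, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Suppose that $k \leq 0.5001n$ lions clear the grid. Let $t_1$ be the first time with $|C(t_1)| > 0.501n^2$, and let $t_0 - 1$ be the last earlier time at which fewer than $0.499n^2$ vertices are clear. All times $t$ with $t_0 \leq t < t_1$ are balanced, and by Lemma~\ref{lem:growth}
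$$|C(t_1)| - |C(t_0)| > 0.002n^2 - k > 0.001n^2.$$

Divide these times into intervals of $n$ consecutive times and a remainder of fewer than $n$. By \eqref{eq:loss}, \eqref{eq:gain}, and Proposition~\ref{prp:inefficient}, the change in $|C|$ over each full interval is at most
$$0.0002n^2 - 0.011n \cdot 0.029n < 0.$$
The change over the remainder is at most $0.0002n^2$. Hence $|C(t_1)| - |C(t_0)| \leq 0.0002n^2$, a contradiction.
\end{proof}

\subsection{Triangular grids} \label{subsec:triangular}

On the triangular lattice, a lion can move sideways while it retreats. We use this to construct a periodic motion in which about $11n/12$ lions hold a front of length $n$ forever. A bounded number of further lions then push the front forward.

Consider the infinite strip whose vertices are the integer pairs $(\xi,y)$ with $1 \leq y \leq n$ and $\xi \equiv y \pmod 2$, and in which $(\xi,y)$ is adjacent to $(\xi \pm 2,y)$ and $(\xi \pm 1, y \pm 1)$. The vertices with a given $y$ form {\bf lane} $y$. The graph $R = R_{n,l}$ is the subgraph induced by
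$$y+2 \leq \xi \leq y+2l.$$
Since $n,l \geq 2$, every vertex of $R$ lies in a triangle of $R$.

\begin{dfn} \label{dfn:front}
A {\bf front} is a function $g : \{1,\ldots,n\} \rightarrow \mathbb{Z}$ with $g(y) \equiv y \pmod 2$ and $|g(y+1) - g(y)| = 1$. The {\bf front vertex} of lane $y$ is $(g(y),y)$, and the region behind the front is
$$B(g) := \{ (\xi,y) \in V(R) \,\, | \,\, \xi \leq g(y) \}.$$
\end{dfn}

Note that the front vertices of consecutive lanes are adjacent.

\begin{lem} \label{lem:frontstep}
Let $g$ and $g'$ be fronts with $B(g) \subset C(t)$. Suppose that every lane $y$ satisfies one of the following conditions:
\begin{enumerate}
\item $g'(y) = g(y) - 2$.
\item $g'(y) = g(y)$, and $(g(y),y)$ lies outside $R$ or is occupied at time $t+1$.
\item $g'(y) = g(y) + 2$, the function $g$ has a local minimum at $y$, and a lion moves from $(g(y),y)$ to $(g'(y),y)$ in this step.
\end{enumerate}
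Then $B(g') \subset C(t+1)$.
\end{lem}
\begin{proof}
A vertex of $B(g)$ other than a front vertex has all of its neighbors in $R$ inside $B(g)$, so it stays clear. This handles lanes of types (1) and (2). In a lane of type (3), the new front vertex is occupied. It is the only neighbor of the old front vertex outside $B(g)$, and the edge between them is blocked by the lion.
\end{proof}

We now describe the periodic motion. For $i \geq 1$, {\bf cell} $i$ consists of the lanes $3i-2$, $3i-1$, $3i$. For $u \geq 1$, {\bf unit} $u$ consists of the lanes $12u-11,\ldots,12u$, and so has four cells. The last cell and the last unit may be incomplete.

\begin{dfn} \label{dfn:stage}
A {\bf stage} is an integer $A$ together with a {\bf level} $a_i \in \{A,A+1,A+2\}$ for each cell $i$, such that $a_i \equiv i \pmod 2$ and $|a_{i+1} - a_i| = 1$. Unit $u$ is {\bf working} at this stage if
\begin{equation} \label{eq:working}
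12u \leq n \quad \text{and} \quad A - 2l + 14 \leq 12u \leq A-3.
\end{equation}
\end{dfn}

At a given stage we use fronts that equal $a_i$ on the two outer lanes of cell $i$, and $a_i + 1$ or $a_i - 1$ on its middle lane. We call the cell {\bf raised} or {\bf lowered} accordingly. All values of these fronts lie in $[A-1,A+3]$.

By \eqref{eq:working}, the working units are consecutive and all their front vertices lie in $R$. Any unit with a front vertex in $R$ satisfies $A-2l-1 \leq 12u \leq A+12$. So at most five units that are not working have a front vertex in $R$: two at each end of this range, and the incomplete unit.

\begin{prp} \label{prp:holding}
For every stage, there is a sequence of fronts $g_t$ and a motion of at most $11n/12 + 184$ caffeinated lions on $R$ such that $B(g_t) \subset C(t)$ implies $B(g_{t+1}) \subset C(t+1)$, whatever any other lions do. The fronts and the multisets of occupied vertices have period $4$ in $t$.
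\end{prp}
\begin{proof}
We first allow lions to stay put. In a unit that is not working, keep every cell lowered and place a stationary lion on each front vertex that lies in $R$. This uses at most $60$ lions.

In a working unit $u$, number the lanes $1,\ldots,12$, so that the middle lanes are $2,5,8,11$. Set
$$(h_0,h_1,h_2,h_3) := (2,8,11,5),$$
with indices taken modulo $4$. At time $t$ the unit is in \emph{phase} $j \equiv t + 2u \pmod 4$. This means that the cell with middle lane $h_{j+1}$ is raised, the other three cells are lowered, and $11$ lions occupy the front vertices of all lanes except $h_j$. The next step has three parts.
\begin{itemize}
\item The lion in lane $h_{j+2}$ advances along its lane, and its cell becomes raised.
\item The lion in lane $h_{j+1}$ and all lions strictly between lanes $h_{j+1}$ and $h_j$ move along the front, one lane towards $h_j$. The cell of lane $h_{j+1}$ becomes lowered.
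\item The other lions are \emph{idle} and stay put.
\end{itemize}
These instructions are compatible because $h_{j+2}$ never lies between $h_j$ and $h_{j+1}$:
\begin{center}
\begin{tabular}{c|c|c|c|l}
phase & vacant lane & shifting lions & advancing lion & idle lions \\ \hline
$0$ & $2$ & $3,\ldots,8$ & $11$ & $1,\ \{9,10\},\ 12$ \\
$1$ & $8$ & $9,10,11$ & $5$ & $\{1,2\},\ \{3,4\},\ \{6,7\},\ 12$ \\
$2$ & $11$ & $5,\ldots,10$ & $2$ & $1,\ \{3,4\},\ 12$ \\
$3$ & $5$ & $2,3,4$ & $8$ & $1,\ \{6,7\},\ \{9,10\},\ \{11,12\}$
\end{tabular}
\end{center}
After the step, the unit is in phase $j+1$. Lane $h_{j+1}$ satisfies condition (1) of Lemma~\ref{lem:frontstep}. Lane $h_{j+2}$ satisfies (3), because its cell was lowered. All other lanes satisfy (2). This proves the claimed implication.

It remains to make every lion move, without changing the occupied vertices or the advancing moves. Idle lions in consecutive lanes can exchange places, and we let the pairs in braces do so. In the table, lane $12$ is unpaired exactly when the phase is not $3$, and lane $1$ is unpaired exactly when the phase is not $1$. The phases of consecutive units differ by $2$. So lane $12$ of one working unit is unpaired exactly when lane $1$ of the next is, and these two lions can exchange places as well.

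Lions now stay put only at the front vertices of the two outermost working lanes and of the units that are not working. There are at most $62$ such vertices. For each such vertex $v$, choose a triangle $vv'v''$ in $R$ and add lions at $v'$ and $v''$. When the lion at $v$ is due to stay put, the three lions rotate around the triangle and trade roles. At other times the lions at $v'$ and $v''$ exchange places. This adds at most $124$ lions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangular}]
We pass through a sequence of stages. Begin with $A = -1$ and all $a_i \in \{-1,0\}$. If some level equals $A$, replace one such level by $A+2$. The neighboring levels equal $A+1$, so this gives a stage. If no level equals $A$, replace $A$ by $A+1$ and keep the levels. After finitely many such changes we have $A - 1 \geq n+2l$, and then $B(g_t) = V(R)$.

Consider two successive stages, with fronts $g_t$ and $g'_t$ and the motions constructed in Proposition~\ref{prp:holding}. They differ in the level of one cell, or in the working status of at most two units. Let $Q$ be the multiset consisting of
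\begin{itemize}
\item the positions of the lions of the new motion at time $0$ that are not supplied by the lions of the old motion at time $0$,
\item the vertices of $B(g'_0) \setminus B(g_0)$.
\end{itemize}
At time $0$, the two fronts and the lions on them agree outside at most $24$ lanes, and $|g'_0 - g_0| \leq 2$. At most $124$ further lions stand on triangles. So $|Q|$ is bounded by an absolute constant $K'$. Set $K := 184 + K'$.

Suppose that some of the lions are performing the old motion and that $B(g_t) \subset C(t)$. By Proposition~\ref{prp:holding}, this inclusion persists for as long as they continue. At least $K'$ lions are spare. Since $R$ is connected and contains a triangle, any two vertices are joined by walks of every sufficiently large length, a fact also used in \cite{AGP}. Hence the spare lions can move at every step and occupy $Q$ at some later time $t'$ divisible by $4$.

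At time $t'$, every vertex of $B(g'_0)$ lies in $B(g_0)$ or is occupied, so it is clear. Every position required by the new motion is also filled. The lions in those positions start the new motion, and the others become spare.

At the first stage, $B(g_t)$ is empty and the motion uses no lions, so the lions may start anywhere. By induction they reach the last stage, at which all of $R$ is clear.
\end{proof}

\end{document}
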